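\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\usepackage[margin=3.25cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetry breaking for higher-order materials]{Symmetry breaking and dimension reduction in phase transitions for higher-order materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface tension $g$ of a double-well energy perturbed by derivatives of several orders, with coefficients $q_\ell$ of either sign, is given by a $d$-dimensional cell formula. We study whether it equals the constant $m$ of the one-dimensional optimal-profile problem. The answer depends on the polynomial $P(s)=\sum_\ell q_\ell s^\ell$ and on the tensor norms. For the operatorial norms, $g<m$ in the whole subcritical range whenever $P$ fails to be non-decreasing on $[0,+\infty)$. In the second-order model with the term $-q|\nabla u|^2$, planar transitions are therefore not optimal, however small $q>0$ is. The gap is smaller than every power of $q$ and we compute its exact exponent; for the quartic potential,
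\[
m-g=\exp\bigl(-(\sqrt2\,\pi+o(1))/\sqrt q\,\bigr)\qquad\text{as }q\to0^+.
\]
For the Euclidean norms, in contrast, $g=m$ whenever $P'\geq-\delta$, where $\delta>0$ depends only on the potential and on the order. An example shows that this can fail for larger subcritical coefficients.
\end{abstract}
\maketitle

\section{Introduction}

In their recent work \cite{BDT}, Brusca, Donati, and Trifone consider the phase-transition energies
\begin{equation}\label{Feps}
F_\e(u,\Omega):=\int_\Omega\Bigl[\frac1\e W(u)+\sum_{\ell=1}^kq_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|_\ell^2\Bigr]\,dx,\qquad \Omega\subset\R^d,
\end{equation}
where $W$ has wells at $\pm1$, $k\geq2$, $q_k=1$, the other coefficients may be negative, and $|\cdot|_\ell$ is a norm on symmetric $\ell$-tensors. They prove that, if the negative coefficients are small, the $\Gamma$-limit as $\e\to0$ is an interfacial energy. When the norms are invariant under the orthogonal group and $|e_d^{\otimes\ell}|_\ell=1$, as we always assume, the limit is $g$ times the perimeter of $\{u=1\}$ in $\Omega$, with
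\begin{equation}\label{cell}
g:=\inf\bigl\{T^{1-d}F(u,Q_T):T>1,\ u\in H^k(Q_T),\ u=\overline u(t)\text{ near }\partial Q_T\bigr\}.
\end{equation}
Here $F:=F_1$, $Q_T:=(-T/2,T/2)^d$, $x=(y,t)\in\R^{d-1}\times\R$, and $\overline u:\R\to[-1,1]$ is a fixed smooth function equal to $\sgn t$ for $|t|\geq1/8$. In dimension one the surface tension is instead
\begin{equation}\label{profile}
m:=\inf_{v\in\V}J(v),\qquad J(v):=\int_\R\Bigl[W(v)+\sum_{\ell=1}^kq_\ell|v^{(\ell)}|^2\Bigr]\,dt,\qquad \V:=\overline u+H^k(\R).
\end{equation}

One always has $g\leq m$, and equality means that it is optimal to pass from one phase to the other through a planar layer. This is the case in the classical theory \cite{MM}, in the second-order models of \cite{FM,HPS}, for a single perturbation of any order \cite{BDS}, and more generally for non-negative coefficients and norms compatible with slicing \cite[Remark 7.4]{BDT}. In all these cases the energy decreases if the tangential derivatives are discarded. Braides and Picerni \cite{BP} have recently obtained a similar reduction for fractional perturbations, by comparing Fourier symbols on the periodicity cell.

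Negative coefficients reward tangential oscillations, so that this argument breaks down. The basic example is the energy
\begin{equation}\label{second}
\int\bigl[W(u)-q|\nabla u|^2+|\nabla^{(2)}u|_2^2\bigr]\,dx,\qquad q>0,
\end{equation}
which models the onset of patterns in membranes. For small $q$, its sharp-interface limit was found by Cicalese, Spadaro, and Zeppieri \cite{CSZ} for $d=1$, and by Chermisi, Dal Maso, Fonseca, and Leoni \cite{CDFL} in every dimension (with the operatorial norm; see the account in \cite{BDT}). A one-dimensional extension to higher orders is in \cite{BGK}. Both in \cite{CDFL} and in \cite{BDT} the surface tension is left as a $d$-dimensional cell formula. To our knowledge it was not known, for any $q>0$, whether $g=m$ in the model \eqref{second}.

In this paper we show that both answers occur. Throughout, $d\geq2$ and $W\in C^2(\R)$ satisfies
\begin{itemize}
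\item[(H1)] $W(s)=0$ if and only if $s\in\{-1,1\}$;
\item[(H2)] $W(s)\geq W_0(s):=(|s|-1)^2$ for every $s\in\R$.
\end{itemize}
Unlike \cite{BDT}, we require $W$ to be twice differentiable; note that $W''(\pm1)\geq2$. We compare the operatorial norm $\|T\|:=\max_{|\xi|=1}|T(\xi,\dots,\xi)|$ with the Euclidean (Hilbert--Schmidt) norm $|T|$, which lead to the same constant $m$. The coefficients enter our statements through the polynomial
\[
P(s):=\sum_{\ell=1}^kq_\ell s^\ell,\qquad s\geq0.
\]

Let $\T$ denote a $(d-1)$-dimensional cubic torus of arbitrary side length. A \emph{periodic transition} is a function $u\in H^k_{\rm loc}(\T\times\R)$ equal to $\sgn t$ for large $|t|$, and we write $F(u):=F(u,\T\times\R)$. The coefficients are \emph{subcritical in dimension $d$} if, for some $c>0$ and all periodic transitions,
\[
F(u)\geq c\int_{\T\times\R}\bigl[W(u)+|\nabla^{(k)}u|_k^2\bigr]\,dx.
\]
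They are \emph{subcritical in dimension one} if the corresponding inequality holds for $J$ on $\V$. This weaker condition is satisfied in the whole range considered in \cite{BDT}, by \cite[Corollary 3.7]{BDT}. Our first result requires no further smallness.

\begin{theorem}\label{thm:break}
Let all the norms be operatorial and let the coefficients be subcritical in dimension one. If $P'(s)<0$ for some $s\geq0$, then $g<m$.
\end{theorem}

The theorem applies whenever the first non-zero coefficient is negative. If only one coefficient $q_\ell$ with $\ell<k$ is different from zero, as in \cite{CDFL,CSZ,BGK}, it follows that $g=m$ \emph{if and only if} $q_\ell\geq0$.

The reason is that, near a non-zero multiple of $e_d^{\otimes\ell}$, the operatorial norm does not see, to second order, the entries with two or more tangential indices. A planar profile can thus be corrugated at a high frequency, as long as the amplitude is small compared with its normal derivatives. For small $q$ the corrugation pays off only if it extends over a layer of thickness at least $\pi\sqrt{2/q}$, at whose ends these derivatives are exponentially small. Our second result shows that no competitor does essentially better.

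\begin{theorem}\label{thm:gap}
Consider the energy \eqref{second} with the operatorial norm and $W\in C^3(\R)$, and set $\lambda_\pm:=(W''(\pm1)/8)^{1/4}$. Then, in every dimension $d\geq2$,
\[
\lim_{q\to0^+}\sqrt q\,\log(m-g)=-\beta,\qquad \beta:=2\sqrt2\,\pi\,\frac{\lambda_+\lambda_-}{\lambda_++\lambda_-}.
\]
\end{theorem}

For $W(s)=(1-s^2)^2$ we have $\beta=\sqrt2\,\pi$. In particular, no expansion in powers of $q$ can detect the loss of symmetry.

The main difficulty is the lower bound for $g$. The squared norm of the Hessian controls $|\partial_tu_t|^2+|\nabla_yu_t|^2$ pointwise, whereas the exact exponent requires the last term with the factor $2$, which is false pointwise. We recover this factor in integral form. To this end we test the Hessian along a tilted direction, built from the values of $\nabla_yu$ farther away from the interface, where they are much more regular.

For the Euclidean norms, Plancherel's identity gives $g=m$ if $P$ is non-decreasing. We prove that the equality survives beyond this threshold.

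\begin{theorem}\label{thm:flat}
Let all the norms be Euclidean. There exists $\delta>0$, depending only on $W$ and $k$, such that, if $P'\geq-\delta$ on $[0,+\infty)$, then every periodic transition satisfies
\begin{equation}\label{stability}
F(u)\geq m|\T|+\delta\int_{\T\times\R}|\nabla_yu|^2\,dx.
\end{equation}
In particular, $g=m$ in every dimension.
\end{theorem}

The hypothesis holds if all the $q_\ell$ are larger than a negative constant depending only on $W$ and $k$, however large the positive coefficients are. Neither uniqueness nor non-degeneracy of the optimal profile is assumed.

For the model \eqref{second} the Euclidean norm is exactly the borderline case in the Schatten scale. If $|\cdot|_2$ is the $\ell^p$ norm of the eigenvalues, $1\leq p\leq+\infty$, and $q>0$ is small, then $g=m$ \emph{if and only if} $p\leq2$. Indeed, for $p\leq2$ this norm dominates the Euclidean one, while for $p>2$ the proof of Theorem \ref{thm:break} applies.

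Finally, the hypothesis of Theorem \ref{thm:flat} cannot be replaced by subcriticality.

\begin{theorem}\label{thm:example}
Consider the energy \eqref{second} with the Euclidean norm and $q=2$. For every $d\geq2$ there exists a smooth even potential, satisfying {\rm(H1)} and {\rm(H2)}, for which the coefficients are subcritical in dimension $d$ and $g<m$.
\end{theorem}

The mechanism here is related to the cross-roll instability of pattern formation \cite{CH}, and takes place in the slowly decaying tail of the profile.

We close by mentioning that one-dimensional symmetry for solutions of the fourth-order Allen--Cahn equation was studied by Bonheure and Hamel \cite{BH}, for a positive gradient coefficient. We do not know whether, for the Euclidean norm and the quartic potential, $g=m$ in the entire subcritical range.

\section{Notation and preliminaries}

\textbf{Notation.} We write $|A|$ for the Lebesgue measure of $A$, $J(v,I)$ for the integral in \eqref{profile} restricted to $I$, and $u^y:=u(y,\cdot)$ for the normal slices of $u$. The \emph{excess} of $v\in\V$ is $\E(v):=J(v)-m$. The Fourier transform is unitary, and $\xi$ and $\eta$ are the variables dual to $y$ and $t$. The positive constants $c$ and $C$ may change from line to line. Since $W\in C^2$, the functional $J$ is continuous on $\V$ for the $H^k$ distance.

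\smallskip
\textbf{Interpolation.} We use the following inequality from \cite[Corollary 3.3]{BDT}, which for $n=2$ goes back to \cite{CSZ,CDFL}. If $1\leq\ell<n$ and $I$ is a bounded interval, then
\begin{equation}\label{interp}
|I|^{2\ell}\int_I|v^{(\ell)}|^2\,dt\leq C(n)\int_I\bigl[W_0(v)+|I|^{2n}|v^{(n)}|^2\bigr]\,dt\qquad\text{for all }v\in H^n(I).
\end{equation}
We also recall that, if the negative coefficients are small, the infimum in \eqref{profile} is attained \cite[Propositions 7.2 and 7.3]{BDT}.

\smallskip
\textbf{Midpoints.} Let $v,w\in\V$ and $z:=v-w$. Since $J((v+w)/2)\geq m$, the parallelogram identity gives
\begin{equation}\label{midpoint}
\E(v)+\E(w)\geq\frac12\int_\R P(\eta^2)|\widehat z|^2\,d\eta+\int_\R\Bigl[W(v)+W(w)-2W\Bigl(\frac{v+w}2\Bigr)\Bigr]\,dt.
\end{equation}
The last integrand is at least $z^2/4$ times the minimum of $W''$ between $v$ and $w$.

\smallskip
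\textbf{Periodic competitors.} The following lemma allows us to work on $\T\times\R$.

\begin{lemma}\label{lem:periodic}
The constant $g$ is not smaller than the infimum of $F(u)/|\T|$ over all periodic transitions. Conversely, $g\leq F(u)/|\T|$ for every bounded $u$ with $u-\overline u\in H^k(\T\times\R)$. In particular, $g\leq m$.
\end{lemma}

\begin{proof}
A competitor in \eqref{cell}, extended by $\sgn t$ for $|t|\geq T/2$ and periodically in $y$, is a periodic transition with the same energy.

For the converse, after cutting off $u-\overline u$ for large $|t|$, we may assume that $u$ is a periodic transition. Take a cube whose side consists of $N$ periods and glue $u$ to $\overline u$, by a cut-off in $y$, in the outermost layer of cells. The resulting energy is $N^{d-1}F(u)+O(N^{d-2})$, and we let $N\to+\infty$.
\end{proof}

\section{Symmetry breaking}

In this section we prove Theorem \ref{thm:break}. We first extract from the one-dimensional problem a tail on which to perform the perturbation. The norms are arbitrary in this step, and $\R_+:=(0,+\infty)$.

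\begin{lemma}\label{lem:tail}
Let the coefficients be subcritical in dimension one. There exist $\sigma\in\{-1,1\}$ and a solution $U\in C^{2k}([0,+\infty))$ of
\begin{equation}\label{EL}
P(-\partial_t^2)U+\tfrac12W'(U)=0,
\end{equation}
with $U(0)=0$ and $U-\sigma\in H^{2k}(\R_+)$, such that:
\begin{itemize}
\item[(i)] $J(U+z,\R_+)\geq J(U,\R_+)$ for every $z\in H^k_0(\R_+)$;
\item[(ii)] if $F(U+\zeta,\T\times\R_+)<F(U,\T\times\R_+)$ for some $\T$ and some $\zeta\in C_c^\infty(\T\times\R_+)$, then $g<m$.
\end{itemize}
\end{lemma}

\begin{proof}
By subcriticality and the direct method, $J$ has a minimizer $v_n$ among the functions of $\V$ equal to $\sgn t$ outside $(-n,n)$. By density, $J(v_n)\to m$. By \eqref{interp}, the integrals of $W(v_n)+\sum_\ell|v_n^{(\ell)}|^2$ are bounded, and hence the $v_n$ are uniformly bounded. They solve \eqref{EL} in $(-n,n)$, so that their $C^{2k+1}$ norms on this interval are bounded as well.

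Let $t_n$ be a zero of $v_n$, and choose the sign so that $t_n\pm[0,n]\subset[-n,n]$. A subsequence of $v_n(t_n\pm\cdot)$ converges in $C^{2k}_{\rm loc}([0,+\infty))$ to a solution $U$ of \eqref{EL} with $U(0)=0$. The function $W(U)+\sum_\ell|U^{(\ell)}|^2$ is integrable. Thus $U$ tends to a well $\sigma$ and $U-\sigma\in H^k(\R_+)$, and the equation improves this to $H^{2k}(\R_+)$.

Property (i) follows from the minimality of $v_n$ for compactly supported $z$, and by density in general. As for (ii), add to $v_n$ the corresponding translate or reflection of $\zeta$. The change of energy converges to a negative number, and Lemma \ref{lem:periodic} gives $g<m$.
\end{proof}

For a symmetric $\ell$-tensor $T$ we set $T_0:=T(e_d,\dots,e_d)$ and $T_1:=(T(e_d,\dots,e_d,e_i))_{i<d}$. We will only use the following two properties of the operatorial norm:
\begin{gather}
|T_0|\leq|T|_\ell\leq|T|,\label{N1}\\
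|e_d^{\otimes\ell}+S|_\ell^2=1+\ell|S_1|^2+o(|S|^2)\qquad\text{as }S\to0\text{ with }S_0=0.\label{N2}
\end{gather}
To check \eqref{N2}, note that the value of $e_d^{\otimes\ell}+S$ on the unit vector $(p,\sqrt{1-|p|^2})$ is
\[
1-\tfrac\ell2|p|^2+\ell S_1\cdot p+O(|p|^4+|S||p|^2),
\]
and that the maximum is attained at $|p|=O(|S|)$. The Schatten norms with exponent larger than $2$ have the same two properties, since all but one of the eigenvalues of $e_d^{\otimes2}+S$ are $O(|S|)$.

\begin{proof}[Proof of Theorem \ref{thm:break}]
{\it Step 1: blow-up of the tail.} Let $U$ be given by Lemma \ref{lem:tail} and let $\rho_j$ be the norm of the vector $(U-\sigma,U',\dots,U^{(2k-1)})(j)$. Then $\rho_j\to0$, and $\rho_j>0$ by uniqueness for the Cauchy problem. The functions $w_j:=(U(j+\cdot)-\sigma)/\rho_j$ solve
\[
P(-\partial_t^2)w_j+\omega_j(t)w_j=0,\qquad\text{where }\omega_j\to\omega:=\tfrac12W''(\sigma)\text{ uniformly},
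\]
and their Cauchy data have norm one. A subsequence therefore converges in $C^{2k}_{\rm loc}([0,+\infty))$ to a non-zero solution $w$ of $P(-\partial_t^2)w+\omega w=0$. This function is analytic, and it is not a polynomial because $P(0)=0$ and $\omega>0$. Hence $w^{(\ell)}\neq0$ almost everywhere, for every $\ell$.

For $\zeta\in C_c^\infty(\T\times\R_+)$ put
\[
G(\zeta):=\int_{\T\times\R_+}\Bigl[\omega\bigl((w+\zeta)^2-w^2\bigr)+\sum_{\ell=1}^kq_\ell\bigl(|\nabla^{(\ell)}(w+\zeta)|_\ell^2-|w^{(\ell)}|^2\bigr)\Bigr]\,dx.
\]
Adding $\rho_j\zeta(y,t-j)$ to $U$ changes the energy by $\rho_j^2(G(\zeta)+o(1))$. By Lemma \ref{lem:tail}(ii), it suffices to find $\zeta$ with $G(\zeta)<0$.

{\it Step 2: corrugation.} Let $z\in C_c^\infty(\R_+)$, $\xi>0$, and $\zeta:=z(t)\cos(\xi y_1)$, on the torus of side $2\pi/\xi$. By \eqref{N1}, the quotient
\[
\e^{-2}\bigl(|\nabla^{(\ell)}(w+\e\zeta)|_\ell^2-|\partial_t^\ell(w+\e\zeta)|^2\bigr)
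\]
lies between $0$ and $|\nabla^{(\ell)}\zeta|^2$. By \eqref{N2}, as $\e\to0$ it converges to $\ell|\partial_t^{\ell-1}\partial_{y_1}\zeta|^2$ at every point where $w^{(\ell)}\neq0$. The remaining terms of $G(\e\zeta)$ are polynomials in $\e$, whose linear part vanishes after integration in $y_1$. By dominated convergence,
\[
\lim_{\e\to0}\frac{G(\e\zeta)}{\e^2|\T|}=\frac12\int_\R\bigl[\omega+P(\eta^2)+\xi^2P'(\eta^2)\bigr]|\widehat z|^2\,d\eta.
\]
The higher powers of $\xi$, which the Euclidean norms would produce, are absent.

Choose $\eta_0$ with $P'(\eta_0^2)<0$ and let $z(t):=\chi(t/N)\cos(\eta_0t)$, where $0\neq\chi\in C_c^\infty(\R_+)$. For $N$ large we have $\int P'(\eta^2)|\widehat z|^2\,d\eta<0$. The limit above is then negative for $\xi$ large, which completes the proof.
\end{proof}

\section{The size of the gap}

This section contains the proof of Theorem \ref{thm:gap}, whose setting is assumed throughout. The parameter $q>0$ is small, and all constants are independent of it. We put $e(v):=W(v)+|v'|^2+|v''|^2$. By \eqref{interp},
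\begin{equation}\label{coercive}
J(v,I)\geq c\int_Ie(v)\,dt\qquad\text{for every interval $I$ with }|I|\geq1.
\end{equation}
Since $m\leq C$, this gives $\int_\R e(v)\,dt\leq C(1+\E(v))$ and $|v|^2\leq C(1+\E(v))$ for $v\in\V$. Moreover, on every unit interval $I$ we have
\begin{equation}\label{nearwell}
\|v-\sigma\|^2_{H^2(I)}\leq C\int_Ie(v)\,dt\qquad\text{for some }\sigma\in\{-1,1\}.
\end{equation}
Equation \eqref{EL} now reads
\begin{equation}\label{EL2}
V''''+qV''+\tfrac12W'(V)=0.
\end{equation}
Its linearization at $\pm1$ has four simple characteristic roots. Their real parts have the same absolute value $\lambda_\pm(q)$, which tends to $\lambda_\pm$ as $q\to0$. We set
\[
\alpha(t):=e^{-\lambda_\pm(q)|t|}\qquad\text{for }\pm t\geq0.
\]

If $\E(v)\leq1$, then $v$ passes from $-1/2$ to $1/2$ within an interval of length at most $C$. Hence there is $\kappa>0$ such that every such $v$ has a translate with $\int_{-1}^1|v'|^2\,dt\geq4\kappa$. We say that $v\in\V$ is \emph{centred} if $\int_{-1}^1|v'|^2\,dt\geq\kappa$. We begin by describing the tails of almost optimal profiles.

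\begin{lemma}\label{lem:structure}
There exist $0<\delta_0\leq\min\{\kappa,1\}$ and $R\geq1$ with the following property. If $v$ is centred and $\E(v)\leq\delta_0$, then there is a solution $V$ of \eqref{EL2} on $\{|t|\geq R\}$ such that
\begin{gather}
\|v-V\|^2_{H^2(\{|t|>R\})}\leq C\E(v),\label{close}\\
c\,\alpha\leq|V-\sgn t|+|V'|+|V''|+|V'''|\leq C\alpha.\label{decay}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1: localization.} Given a small $\theta>0$, there is an integer $1\leq n\leq C/\theta$ such that the integral of $e(v)$ over $\{n<|t|<n+1\}$ is at most $\theta$. By \eqref{nearwell}, on each of these two intervals $v$ is close to a well. Cutting off there, we split $v$ into three functions $v_-$, $v_0$, $v_+$. They agree with $v$ for $t<-n-1$, $|t|<n$, and $t>n+1$ respectively, are constant beyond the adjacent gluing intervals, and satisfy
\[
J(v_-)+J(v_0)+J(v_+)\leq m+\delta_0+C\theta.
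\]
All three energies are non-negative. One of the functions connects different wells, so its energy is at least $m$, and the other two energies are at most $\delta_0+C\theta$. Since $J(v_0)\geq c\kappa$, for $\delta_0$ and $\theta$ small these two are $J(v_-)$ and $J(v_+)$. By \eqref{coercive} and \eqref{nearwell},
\begin{equation}\label{localized}
|v-\sgn t|+|v'|\leq C\sqrt{\delta_0+\theta}\qquad\text{for }|t|\geq R:=C/\theta+1.
\end{equation}

{\it Step 2: replacement of the tail.} We treat $t\geq R$, the other side being analogous. Fix a small $\theta_1>0$, and then $\delta_0$ and $\theta$ such that the bound in \eqref{localized} is less than $\theta_1$. The last point $t_+$ at which $|v-1|+|v'|=\theta_1$ belongs to $[-R,R]$.

Let $\widetilde W$ agree with $W$ near $1$ and satisfy $1\leq\widetilde W''\leq C$. For small $q$, the functional $\int_{t_+}^{\infty}[\widetilde W(w)-q|w'|^2+|w''|^2]\,dt$ is uniformly convex on $1+H^2(t_+,+\infty)$. Let $V$ minimize it among the functions with the same value and derivative as $v$ at $t_+$. Then $\|V-1\|_{H^2}\leq C\theta_1$. If $\theta_1$ is small, on $[t_+,+\infty)$ both $v$ and $V$ stay in the region where $\widetilde W=W$. Replacing $v$ by $V$ on this half-line yields an element of $\V$, so that uniform convexity gives \eqref{close}.

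{\it Step 3: decay.} By \eqref{EL2}, the vector $X:=(V-1,V',V'',V''')$ tends to $0$ at $+\infty$, and $c\leq|X(t_+)|\leq C$. Write $X=(X_s,X_u)$ in a basis of stable and unstable eigenvectors of the linearized equation. Since $W\in C^3$,
\[
|X_s|'=-\lambda_+(q)|X_s|+O(|V-1||X|),\qquad |X_u|'=\lambda_+(q)|X_u|+O(|V-1||X|).
\]
As $|V-1|\leq C\theta_1$, the region $\{|X_u|>|X_s|\}$ is forward invariant and $|X_u|$ grows in it. Therefore $X$ never enters this region, and
\[
(\log|X_s|)'=-\lambda_+(q)+O(|V-1|).
\]
It follows that $X$ decays exponentially. The last term thus has a bounded integral, and \eqref{decay} follows.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $V$ be as in Lemma \ref{lem:structure} and let $I\subset\{|t|\geq R\}$ be a unit interval. Then
\[
|\{t\in I:|V''(t)|\leq\mu\,\alpha(t)\}|\leq C\mu q^{-2}\qquad\text{for every }\mu>0.
\]
If $V$ is a centred minimizer of $J$, the same holds for every unit interval $I\subset\R$.
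\end{lemma}

\begin{proof}
Multiplying \eqref{EL2} by $2V'$ and integrating from infinity, we obtain
\[
W(V)+q|V'|^2+2V'V'''=|V''|^2,\quad\text{whence}\quad W_0(V)+\frac q2|V'|^2\leq|V''|^2+\frac2q|V'''|^2.
\]
Together with \eqref{decay} and \eqref{EL2}, this yields
\begin{equation}\label{simple}
|V''|+|V'''|\geq c\,q\alpha,\qquad|V''''|\leq C\alpha.
\end{equation}
For a centred minimizer, \eqref{simple} holds on $[-R,R]$ as well. Indeed, by \eqref{close} and \eqref{localized}, the minimizer satisfies \eqref{decay} and is close to different wells at $-R$ and at $R$. By Gronwall's inequality, the bounded vector $(V,V',V'',V''')$ then stays at distance at least $c$ from both equilibria on $[-R,R]$.

The claim is trivial unless $\mu$ is much smaller than $q$. In that case, divide $I$ into at most $C/q$ intervals whose length is a small multiple of $q$. If one of them meets the set in the statement, then $|V'''|\geq cq\alpha$ on all of it by \eqref{simple}. The intersection therefore has measure at most $C\mu/q$, and we conclude by summing.
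\end{proof}

We now introduce the layer in which the corrugation takes place. Let
\[
r_\pm:=\frac{\sqrt2\,\pi\lambda_\mp}{\lambda_++\lambda_-},\qquad I_\vartheta:=\Bigl(-\frac{\vartheta r_-}{\sqrt q},\frac{\vartheta r_+}{\sqrt q}\Bigr)\quad\text{for }\vartheta>0.
\]
Then $|I_\vartheta|=\vartheta\pi\sqrt{2/q}$ and, as $q\to0$,
\begin{equation}\label{ends}
\alpha^2=\exp\bigl(-(\vartheta\beta+o(1))/\sqrt q\,\bigr)\qquad\text{at both endpoints of }I_\vartheta.
\end{equation}
From now on the constants may depend on $\vartheta$ and $d$. For a function $u$ on $\T\times\R$ we put
\[
\varphi:=\nabla_yu,\qquad D:=\|\nabla^{(2)}u\|^2-u_{tt}^2,
\]
so that
\begin{gather}
F(u)-m|\T|=\int_\T\E(u^y)\,dy+\int_{\T\times\R}\bigl(D-q|\varphi|^2\bigr)\,dx,\label{split}\\
|\varphi_t|^2\leq D,\qquad\|\nabla_y\varphi\|\leq|u_{tt}|+\sqrt D.\label{Dbounds}
\end{gather}

\begin{proposition}\label{prop:upper}
If $\vartheta>1$ and $q$ is small, then $m-g\geq q^{18}\inf_{I_\vartheta}\alpha^2$.
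\end{proposition}

\begin{proof}
The first Dirichlet eigenvalue of $(-\vartheta r_-,\vartheta r_+)$ is $1/(2\vartheta^2)$. Hence there is a smooth $z_0$, compactly supported in this interval, with $2\int|z_0'|^2<\int z_0^2$. Let $U$ be a centred minimizer of $J$ and set
\[
u:=U(t)+\gamma z(t)\cos(y_1/q),\qquad z(t):=z_0(\sqrt q\,t),\qquad\gamma:=q^9\inf_{I_\vartheta}\alpha.
\]
The terms linear in $\gamma$ have zero mean in $y_1$. Thus the mean of $\E(u^y)$ is at most $C\gamma^2\|z\|^2_{H^2}\leq C\gamma^2q^{-1/2}$.

Let $B:=\{t\in I_\vartheta:|U''|\leq q^6\alpha\}$. By Lemma \ref{lem:zeros}, $|B|\leq Cq^{7/2}$. On $I_\vartheta\setminus B$, all the second derivatives of $u-U$ are bounded by $C\gamma q^{-2}\leq Cq|U''|$. The elementary inequality
\[
\Bigl\|\begin{pmatrix}a&b\\b&a'\end{pmatrix}\Bigr\|\leq|a|+\frac{b^2}{|a|-|a'|}\qquad\text{for }|a'|<|a|
\]
then gives $D\leq(2+Cq)u_{ty_1}^2$ there. On $B$, comparison with the Euclidean norm gives $D\leq2u_{ty_1}^2+C\gamma^2q^{-4}$. Inserting these bounds in \eqref{split}, we obtain
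\[
\frac{F(u)}{|\T|}-m\leq C\gamma^2q^{-1/2}+\frac{\gamma^2}{2q^2}\int_\R\bigl[(2+Cq)|z'|^2-qz^2\bigr]\,dt\leq-c\,\gamma^2q^{-3/2}.
\]
The conclusion follows from Lemma \ref{lem:periodic}.
\end{proof}

\begin{proposition}\label{prop:lower}
If $0<\vartheta<1$ and $q$ is small, then $m-g\leq C\alpha_*^2$, where $\alpha_*$ is the larger of the values of $\alpha$ at the endpoints of $I_\vartheta$.
\end{proposition}

\begin{proof}
Let $u$ be a periodic transition with finite energy, regarded as a function on $\R^d$, and let $I:=I_\vartheta$. Let $Q\subset\R^{d-1}$ be a unit cube and fix $0\neq\chi\in C_c^\infty(Q;[0,1])$. We set $S:=Q\times\R$ and
\[
G:=\int_Q\E(u^y)\,dy+\int_SD\,dx,\qquad N:=G+q\int_S|\varphi|^2\,dx.
\]
We claim that
\begin{equation}\label{local}
\frac q\vartheta\int_S\chi|\varphi|^2\,dx\leq\int_S\chi D\,dx+Cq^{1/4}N+C\alpha_*^2.
\end{equation}
Assuming this, we integrate \eqref{local} over all the translates of $Q$ and $\chi$ by points of $\T$. Since $1/\vartheta>1$, for small $q$ we can absorb the error term and get
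\[
q\int_{\T\times\R}|\varphi|^2\,dx\leq\int_\T\E(u^y)\,dy+\int_{\T\times\R}D\,dx+C\alpha_*^2|\T|.
\]
By \eqref{split} and Lemma \ref{lem:periodic}, this proves the proposition.

We turn to \eqref{local}. Applying \eqref{interp} on the segments of $Q$ parallel to the axes and using \eqref{Dbounds}, we find that, for every measurable $A\subset\R$,
\begin{equation}\label{tangential}
\int_{Q\times A}|\varphi|^2\,dx\leq C\int_{Q\times A}\bigl[W(u)+u_{tt}^2+D\bigr]\,dx.
\end{equation}
In particular $\int_S|\varphi|^2\,dx\leq C(1+G)$. Hence \eqref{local} holds if $G$ exceeds a fixed positive constant, and we may assume that $G$ is small.

\smallskip
{\it Step 1: a reference profile.} By the Poincar\'e inequality in $Q$, \eqref{Dbounds}, and Chebyshev's inequality, there is a slice $v=u^{y_0}$ such that
\begin{equation}\label{reference}
\E(v)+\int_Q\|(u^y-v)'\|^2_{L^2}\,dy\leq CG,\qquad\int_Q\|u^y-v\|^2_{L^2}\,dy\leq CN/q.
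\end{equation}
Since \eqref{local} is invariant under translations in $t$, we may assume that $\int_{-1}^1|v'|^2\,dt\geq4\kappa$. Let $V$ be associated with $v$ by Lemma \ref{lem:structure}, and set $a:=V''$ and $\rho:=u_{tt}-a$.

For $z:=u^y-v$ we have
\[
\|z''\|^2_{L^2}\leq C\bigl(\E(u^y)+\E(v)+\|z\|^2_{L^2}\bigr).
\]
This follows from \eqref{midpoint} if $\E(u^y)\leq1$, and from \eqref{coercive} otherwise. By \eqref{close} and \eqref{reference}, we deduce
\begin{equation}\label{rho}
\int_{Q\times\{|t|>R\}}\rho^2\,dx\leq CN/q.
\end{equation}

Next, define $r(y)\geq0$ by
\[
r(y)^2:=\E(u^y)+\|(u^y-v)'\|^2_{L^2}+\int_\R D(y,t)\,dt,\qquad\text{so that}\quad\int_Qr^2\,dy\leq CG.
\]
If $r(y)^2\leq\delta_0$, then $u^y$ is centred and Lemma \ref{lem:structure} applies to it. Otherwise, $1+\int_\R e(u^y)\,dt\leq Cr(y)^2$. In both cases
\begin{equation}\label{slicetail}
\int_t^{+\infty}e(u^y)\,d\tau+\int_t^{t+1}|u^y-1|^2\,d\tau\leq C\bigl(\alpha(t)^2+r(y)^2\bigr)\qquad\text{for }t\geq R,
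\end{equation}
and the analogous estimate holds for $t\leq-R$.

\smallskip
{\it Step 2: a test field.} Let $h:=q^{-1/4}$. For $|t|\geq R$, let $K_t:=t+\sgn(t)(h,h+1)$ and
\[
f(y,t):=\int_{K_t}(u(y,\tau)-\sgn t)\,d\tau,\qquad\Phi:=\nabla_yf=\int_{K_t}\varphi(y,\tau)\,d\tau,\qquad\alpha_h(t):=\alpha(t+h\sgn t).
\]
By \eqref{slicetail} and \eqref{Dbounds}, $|f|+|\nabla_y\Phi|\leq C(\alpha_h+r)$. On a unit segment, the first derivative of a function is bounded by the $L^1$ norms of the function and of its second derivative. Therefore
\[
|\Phi|\leq C_1\alpha_h(t)+C\,\widetilde r(y),
\]
where $\widetilde r(y)$ is the sum of the means of $r$ on the $d-1$ coordinate segments of $Q$ through $y$. Note that $\int_Q\widetilde r^{\,2}\,dy\leq CG$. Let $\Phi^*$ be the projection of $\Phi$ on the closed ball of radius $C_1\alpha_h(t)$ centred at the origin. Then
\begin{equation}\label{trunc}
|\Phi^*|\leq C_1\alpha_h,\qquad|\Phi-\Phi^*|\leq C\,\widetilde r,\qquad|\nabla_y\Phi^*|\leq C(\alpha_h+r).
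\end{equation}

Let $\nu:=\sqrt{q/(2\vartheta)}$, let $t_c$ be the midpoint of $I$, and put $b(t):=-\nu\tan(\nu(t-t_c))$. Since $\nu|I|=\pi\sqrt\vartheta<\pi$, this function satisfies the Riccati equation of Jacobi's classical theory, with a bound:
\begin{equation}\label{riccati}
b'+b^2=-\frac q{2\vartheta},\qquad|b|\leq C\sqrt q\qquad\text{on }I.
\end{equation}
By Lemma \ref{lem:zeros}, the set $E:=\{t\in I:|t|\geq R,\ |a(t)|>q^3\alpha(t)\}$ satisfies $|I\setminus E|\leq C$. We define
\[
\psi:=b\,\Phi^*\quad\text{on }Q\times E,\qquad\psi:=0\quad\text{on }Q\times(I\setminus E).
\]
On $E$ we have $\alpha_h\leq e^{-ch}q^{-3}|a|$. Hence, for small $q$, \eqref{trunc} gives
\begin{equation}\label{psismall}
|\psi|\leq q^2|a|,\qquad|\nabla_y\psi|\leq q^2|a|+Cr\qquad\text{on }Q\times E.
\end{equation}

Moreover, $\psi$ is close to $b\varphi$. Indeed, $\sup_t|\varphi|^2\leq\int_\R(q^{1/2}|\varphi|^2+q^{-1/2}|\varphi_t|^2)\,dt$, so that
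\[
\int_{Q\times(I\setminus E)}|\varphi|^2\,dx\leq Cq^{-1/2}N,
\]
while
\[
\int_{Q\times E}|\Phi-\varphi|^2\,dx\leq Ch^2G,\qquad\int_{Q\times E}|\Phi-\Phi^*|^2\,dx\leq C|I|G.
\]
Since $b^2\leq Cq$ and $h^2+|I|\leq Cq^{-1/2}$, we conclude that
\begin{equation}\label{psiclose}
\int_{Q\times I}|\psi-b\varphi|^2\,dx\leq Cq^{1/2}N,\qquad\int_{Q\times I}|\psi|^2\,dx\leq CN.
\end{equation}

\smallskip
{\it Step 3: the factor $2$.} On $Q\times E$, let $p:=\psi/a$, so that $|p|\leq q^2$, and let $\Gamma:=\nabla_y\varphi$. Evaluating the Hessian on the vector $(p,1)$, we have
\[
\|\nabla^{(2)}u\|^2+u_{tt}^2\geq2|u_{tt}|\,\|\nabla^{(2)}u\|\geq2u_{tt}\,\frac{u_{tt}+2p\cdot\varphi_t+\Gamma(p,p)}{1+|p|^2};
\]
that is,
\[
(1+|p|^2)D\geq4u_{tt}\,p\cdot\varphi_t+2u_{tt}\Gamma(p,p)-2u_{tt}^2|p|^2.
\]
We substitute $u_{tt}=a+\rho$. By \eqref{Dbounds}, $|\varphi_t|\leq\sqrt D$ and $|\Gamma(p,p)|\leq q^2(|\psi|+|\rho|+\sqrt D)$. Thus
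\begin{equation}\label{pointwise}
D\geq4\psi\cdot\varphi_t-2|\psi|^2+\frac2a\Gamma(\psi,\psi)-Cq^2\bigl(\rho^2+D+|\psi|^2\bigr).
\end{equation}
By \eqref{rho} and \eqref{psiclose}, the integral of the last term is at most $CqN$ in absolute value. In the cubic term we integrate by parts in $y$, which is possible because $a$ depends only on $t$. Using \eqref{psismall}, we get
\begin{align*}
\Bigl|\int_{Q\times E}\frac\chi a\,\Gamma(\psi,\psi)\,dx\Bigr|&\leq C\int_{Q\times E}|\varphi|\,\frac{|\psi|}{|a|}\bigl(|\psi|+|\nabla_y\psi|\bigr)\,dx\\
&\leq Cq^2\int_{Q\times I}|\varphi|\bigl(|\psi|+r\bigr)\,dx\leq Cq^2(N/q)^{1/2}(|I|N)^{1/2}\leq CqN.
\end{align*}
We now integrate \eqref{pointwise} against $\chi$, recalling that $D\geq0$ everywhere and that $\psi=0$ outside $Q\times E$. Replacing $\psi$ by $b\varphi$ by means of \eqref{psiclose}, we obtain
\begin{equation}\label{factor2}
\int_S\chi D\,dx\geq\int_{Q\times I}\chi\bigl(4b\,\varphi\cdot\varphi_t-2b^2|\varphi|^2\bigr)\,dx-Cq^{1/4}N.
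\end{equation}

\smallskip
{\it Step 4: conclusion.} By \eqref{riccati} and an integration by parts, for almost every $y$,
\[
\int_I\bigl(4b\,\varphi\cdot\varphi_t-2b^2|\varphi|^2\bigr)\,dt\geq\frac q\vartheta\int_I|\varphi|^2\,dt-C\sqrt q\sum_{t\in\partial I}|\varphi(y,t)|^2.
\]
On the other hand, by the trace inequality on half-lines, \eqref{tangential}, and \eqref{slicetail},
\[
\sum_{t\in\partial I}\int_Q|\varphi(y,t)|^2\,dy\leq\int_{Q\times(\R\setminus I)}\bigl(|\varphi|^2+|\varphi_t|^2\bigr)\,dx\leq C(\alpha_*^2+G).
\]
These estimates control both the boundary terms and the part of the left-hand side of \eqref{local} outside $Q\times I$. Together with \eqref{factor2}, they prove \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Combine Propositions \ref{prop:upper} and \ref{prop:lower} with \eqref{ends}, and let $\vartheta\to1$.
\end{proof}

\section{Dimension reduction}

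We now prove Theorem \ref{thm:flat}. In this section the norms are Euclidean and $P'\geq-\delta$, with $\delta$ small in terms of $W$ and $k$. Unless otherwise stated, constants depend only on $W$ and $k$. In particular, they do not depend on $\delta$, on $d$, or on the coefficients.

The polynomial $P_0(s):=P(s)+\delta s=\sum_\ell p_\ell s^\ell$ is non-decreasing, and $p_k=1$. For $s,h\geq0$, the maximum modulus on $[0,1]$ of the polynomial $\theta\mapsto P_0(s+\theta h)-P_0(s)$ is attained at $\theta=1$. As all norms on polynomials of degree at most $k$ are equivalent, we infer that
\begin{equation}\label{poly}
P_0(h)\geq c\sum_{\ell=1}^k|p_\ell|h^\ell,\qquad P_0(s+h)-P_0(s)\geq c\bigl(hP_0'(s)+h^k\bigr).
\end{equation}
We define the length $L\geq1$ by $\sum_\ell|p_\ell|L^{-2\ell}=1$. Testing with $\overline u(\cdot/L)$ shows that $m\leq CL$.

There is an index $j$ with $|p_j|\geq L^{2j}/k$. By Plancherel's identity and \eqref{poly}, for $v\in\V$,
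\[
J(v)+\delta\int_\R|v'|^2\,dt\geq c\int_\R\bigl[W(v)+L^{2j}|v^{(j)}|^2\bigr]\,dt.
\]
If $j>1$, we apply \eqref{interp} on intervals of length $L$. In any case, for $\delta$ small we obtain
\begin{equation}\label{apriori}
J(v)\geq c\int_\R\bigl[W(v)+L^2|v'|^2\bigr]\,dt.
\end{equation}

The key step is the following lemma. It says that the difference of two almost optimal profiles cannot concentrate at the frequencies where $P_0'$ is small.

\begin{lemma}\label{lem:two}
For every $\Lambda\geq1$ there exists $C=C(\Lambda)$ such that, if $v,w\in\V$, $z:=v-w$, and $J(v)$, $J(w)$, $\|z\|^2_{L^2}$ are at most $\Lambda L$, then
\[
\|z\|^2_{L^2}\leq C\Bigl(\E(v)+\E(w)+\int_\R P_0'(\eta^2)|\widehat z|^2\,d\eta\Bigr).
\]
\end{lemma}

\begin{proof}
Here the constants may depend on $\Lambda$. By \eqref{apriori}, applied on intervals of length $L$, we have $|v|,|w|\leq C$. Fix $0<r\leq1/2$ such that $W''\geq1$ within distance $r$ from the wells. Let $B$ be the set of points at which $v$ and $w$ are not both within distance $r$ from the same well. On $B$, either $W(v)+W(w)\geq r^2$ or $|z|\geq1$. Therefore $|B|\leq CL$.

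For $\delta$ small, \eqref{poly} gives $P(s)\geq P_0(s)-\delta(1+s^k)\geq\frac12P_0(s)-\frac14$. Hence, by \eqref{midpoint},
\begin{equation}\label{twoprof}
\E(v)+\E(w)\geq\frac14\int_\R P_0(\eta^2)|\widehat z|^2\,d\eta+\frac18\|z\|^2_{L^2}-K\int_Bz^2\,dt
\end{equation}
for some $K=K(\Lambda)>0$. Given $\e>0$, let
\[
Z:=\{\eta\in\R:P_0(\eta^2)\leq8K,\ P_0'(\eta^2)\leq\e L^2\}.
\]
By \eqref{poly}, $\theta:=L\eta$ stays in a fixed bounded interval when $\eta\in Z$. Moreover, the polynomial
\[
L^{-2}P_0'(\theta^2/L^2)=\sum_{\ell=1}^k\ell p_\ell L^{-2\ell}\theta^{2\ell-2}
\]
belongs to a fixed compact family of non-zero polynomials. Thus $L|Z|\to0$ as $\e\to0$, uniformly with respect to the coefficients.

Write $z=z_1+z_2$, where $\widehat z_1$ is the restriction of $\widehat z$ to $Z$. Then $\|z_1\|^2_{L^\infty}\leq|Z|\,\|z\|^2_{L^2}$, and
\[
K\int_Bz^2\,dt\leq2K|B||Z|\,\|z\|^2_{L^2}+\int_\R\Bigl[\frac14P_0(\eta^2)+\frac{2K}{\e L^2}P_0'(\eta^2)\Bigr]|\widehat z|^2\,d\eta.
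\]
We choose $\e$ such that $2K|B||Z|\leq1/16$ and insert this estimate in \eqref{twoprof}.
\end{proof}

Next, we remove the a priori bounds by working on a two-dimensional strip.

\begin{lemma}\label{lem:strip}
Let $S:=(0,1)\times\R$, and let $u=u(s,t)$ be equal to $\sgn t$ for large $|t|$, with $u-\overline u\in H^k(S)$. Then $\int_Su_s^2\,ds\,dt\leq C(X+Y)$, where
\[
X:=\int_0^1\E(u(s,\cdot))\,ds,\qquad Y:=\int_0^1\!\!\int_\R P_0'(\eta^2)|\widehat{u_s}(s,\eta)|^2\,d\eta\,ds+\int_S|\partial_s^ku|^2\,ds\,dt.
\]
\end{lemma}

\begin{proof}
Applying \eqref{interp} in the variable $s$ and using \eqref{apriori}, we have
\begin{equation}\label{rough}
\int_Su_s^2\,ds\,dt\leq C\int_S\bigl[W(u)+|\partial_s^ku|^2\bigr]\,ds\,dt\leq C(L+X+Y).
\end{equation}
This proves the claim if $X+Y\geq L$.

Otherwise, for $i=1,\dots,k$ choose $s_i\in(\frac{2i-2}{2k},\frac{2i-1}{2k})$ such that $v_i:=u(s_i,\cdot)$ belongs to $\V$ and $\E(v_i)\leq2kX$. Then $J(v_i)\leq CL$. Since $z_i:=v_i-v_1=\int_{s_1}^{s_i}u_s\,ds$, Jensen's inequality and \eqref{rough} give
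\[
\|z_i\|^2_{L^2}\leq CL,\qquad\int_\R P_0'(\eta^2)|\widehat z_i|^2\,d\eta\leq Y.
\]
By Lemma \ref{lem:two}, $\|z_i\|^2_{L^2}\leq C(X+Y)$. Finally, Lagrange interpolation at the separated points $s_1,\dots,s_k$ yields
\[
\int_0^1u_s^2\,ds\leq C\sum_{i=2}^k|z_i(t)|^2+C\int_0^1|\partial_s^ku|^2\,ds\qquad\text{for a.e.\ }t,
\]
and it remains to integrate in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $u$ be a periodic transition with finite energy, and let $f:=u-\overline u\in H^k(\T\times\R)$. We set
\[
\mathcal X:=\int_\T\E(u^y)\,dy,\qquad\mathcal Y:=\sum_\xi\int_\R\bigl[|\xi|^2P_0'(\eta^2)+|\xi|^{2k}\bigr]|\widehat f(\xi,\eta)|^2\,d\eta.
\]
Given $\gamma\in\R^{d-1}$, we apply Lemma \ref{lem:strip} to $(s,t)\mapsto u(y+s\gamma,t)$ and integrate over $y\in\T$. This gives
\[
\int_{\T\times\R}(\gamma\cdot\nabla_yu)^2\,dx\leq C\mathcal X+C\sum_\xi\int_\R\bigl[(\gamma\cdot\xi)^2P_0'(\eta^2)+(\gamma\cdot\xi)^{2k}\bigr]|\widehat f|^2\,d\eta.
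\]
We average over $\gamma$ with respect to the standard Gaussian measure. The mean of $(\gamma\cdot\xi)^{2j}$ is $(2j-1)!!\,|\xi|^{2j}$, so that
\begin{equation}\label{tilt}
\int_{\T\times\R}|\nabla_yu|^2\,dx\leq C(\mathcal X+\mathcal Y),
\end{equation}
with $C$ independent of $d$.

Every term of $F(u)-\int_\T J(u^y)\,dy$ contains a tangential derivative. Comparing symbols, as in \cite{BP}, and using \eqref{poly}, we therefore obtain
\begin{align*}
F(u)-m|\T|&=\mathcal X+\sum_\xi\int_\R\bigl[P(|\xi|^2+\eta^2)-P(\eta^2)\bigr]|\widehat f|^2\,d\eta\\
&\geq\mathcal X+c\,\mathcal Y-\delta\int_{\T\times\R}|\nabla_yu|^2\,dx.
\end{align*}
By \eqref{tilt}, this implies \eqref{stability} for $\delta$ small. The equality $g=m$ follows from Lemma \ref{lem:periodic}.
\end{proof}

\section{Symmetry breaking for the Euclidean norm}

In this last section we prove Theorem \ref{thm:example}. Let $A:=1/8$, and let $\chi_0$ be a smooth non-decreasing function equal to $0$ on $[0,A/2]$ and to $1$ on $[3A/4,+\infty)$. We put $f(v):=v^2+\Lambda\chi_0(|v|)$. Changing variables and integrating by parts, we see that
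\[
c_0:=\frac1{2\pi}\int_0^{2\pi}f''(A\cos t)\,dt=2-\frac{2\Lambda}\pi\int_0^A\frac{v\,\chi_0'(v)}{(A^2-v^2)^{3/2}}\,dv.
\]
We fix $\Lambda>0$ so large that $c_0<0$. For $0<\mu<1$ and $K\geq2$, let $W$ be a smooth even function such that
\begin{gather*}
W(s)=(|s|-1)^2+\mu^2f(|s|-1)\quad\text{for }|s|\geq3/4,\\
W\geq(1+\mu^2)W_0\quad\text{on }\R,\qquad W\geq K\quad\text{on }[-1/2,1/2].
\end{gather*}
Conditions (H1) and (H2) are then satisfied.

\begin{lemma}\label{lem:subcritical}
If $K$ is large in terms of $\mu$ and $d$, the coefficient $q_1=-2$ is subcritical in dimension $d$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth, odd, non-decreasing, and equal to $\sgn s$ for $|s|\geq1/2$. The function $\phi(s):=s-\psi(s)$ satisfies $(1+\mu^2)\phi^2\leq W$. For a periodic transition $u$, integration by parts gives $\int|\nabla^{(2)}u|^2\,dx=\int|\Delta u|^2\,dx$ and
\begin{align*}
F(u)&=\int\bigl[W(u)+2\phi(u)\Delta u+|\Delta u|^2-2\psi'(u)|\nabla u|^2\bigr]\,dx\\
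&\geq\bigl(1-(1+\mu^2)^{-1/2}\bigr)\int\bigl[W(u)+|\nabla^{(2)}u|^2\bigr]\,dx-2\int\psi'(u)|\nabla u|^2\,dx.
\end{align*}

To estimate the last term, let $v\in H^2(I)$ on a unit interval $I$, and set
\[
N^2:=\int_I\bigl[W_0(v)+|v''|^2\bigr]\,dt,\qquad\theta:=|\{t\in I:|v|\leq1/2\}|.
\]
By \eqref{interp}, $|v'|\leq CN$. Hence $\int_I\psi'(v)|v'|^2\,dt\leq C\theta N^2$. Integrating by parts, the same integral is also at most $CN$, because $\psi$ is bounded. Consequently, for every $\e>0$,
\[
\int_I\psi'(v)|v'|^2\,dt\leq C\theta^{1/2}N^{3/2}\leq\e N^2+C_\e\theta.
\]
Integrating over all unit segments parallel to the coordinate axes, we obtain
\[
\int\psi'(u)|\nabla u|^2\,dx\leq d\Bigl(\e+\frac{C_\e}K\Bigr)\int\bigl[W(u)+|\nabla^{(2)}u|^2\bigr]\,dx.
\]
It suffices to choose first $\e$ and then $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
For each $\mu$, take $K$ as in Lemma \ref{lem:subcritical}. The constants below are independent of $\mu$ and $K$.

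Let $U$ and $\sigma$ be given by Lemma \ref{lem:tail}. Since $W$ is even, we may assume that $\sigma=1$, and we set $v:=U-1$. As $v(0)=-1$ and $(v,v')\to0$ at infinity, there is a last point $t_0>0$ at which $v^2+|v'|^2=A^2$. Choose $t_1$ such that $v_0(t):=A\cos(t-t_1)$ has the same value and derivative as $v$ at $t_0$.

If $w\in H^2(t_0,+\infty)$ and $|w|\leq A$, then
\[
J(1+w,(t_0,+\infty))=\int_{t_0}^{+\infty}\bigl[(w''+w)^2+\mu^2f(w)\bigr]\,dt+2w(t_0)w'(t_0).
\]
By Lemma \ref{lem:tail}(i), we may compare $v$ with $w(t):=v_0(t)\chi(\mu(t-t_0))$, where $\chi\in C_c^\infty(\R;[0,1])$ equals $1$ near $0$. This gives
\[
\int_{t_0}^{+\infty}(v''+v)^2\,dt\leq C\mu.
\]
Let $h:=\mu^{-3/4}$. By variation of constants,
\[
|v-v_0|\leq C\sqrt{h\mu}=C\mu^{1/8}\qquad\text{on }[t_0,t_0+h].
\]

Now fix $0\neq z_0\in C_c^\infty(0,1)$, and let $z(t):=z_0((t-t_0)/h)$ and $\zeta:=z(t)\cos y_1$, on the torus of side $2\pi$. Since $\Delta\zeta+\zeta=z''\cos y_1$, we have
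\begin{align*}
\lim_{\e\to0}\frac{F(U+\e\zeta,\T\times\R_+)-F(U,\T\times\R_+)}{\e^2|\T|}&=\frac12\int_\R\Bigl[|z''|^2+\frac{\mu^2}2f''(v)z^2\Bigr]\,dt\\
&=\frac{h\mu^2}2\Bigl[\mu\int_0^1|z_0''|^2\,dt+\frac{c_0}2\int_0^1z_0^2\,dt+o(1)\Bigr]
\end{align*}
as $\mu\to0$. In the last line we replaced $v$ by $v_0$ and averaged the periodic function $f''(v_0)$. Since $c_0<0$, this expression is negative for small $\mu$, and Lemma \ref{lem:tail}(ii) gives $g<m$.
\end{proof}

\end{document}
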